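\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\minus}{\smallsetminus}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{The parity edge-chromatic number of a large complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a parity edge-colouring of a graph, every path uses some colour an odd number of times.
Bunde, Milans, West and Wu conjectured that the least number of colours in such a colouring is
$2^{\lceil\log_2n\rceil}-1$ for $K_n$, and $2^{\lceil\log_2n\rceil}$ for $K_{n,n}$.
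In this article, we prove both conjectures for all sufficiently large $n$.
We also show that, for almost all pairs $(r,s)$, the corresponding number for $K_{r,s}$ is exactly the
Hopf--Stiefel number $r\circ s$.
\end{abstract}

\maketitle

\section{Introduction}

A walk in an edge-coloured graph is called \emph{even} if it uses every colour an even number of times.
A \emph{parity colouring} is an edge-colouring without even paths of positive length. The least number of
colours in a parity colouring of a graph $\Gamma$ is its \emph{parity edge-chromatic number} $p(\Gamma)$.
The condition first appeared in Havel and Mor\'avek's description of the subgraphs of hypercubes \cite{HM},
and the number $p(\Gamma)$ was introduced by Bunde, Milans, West and Wu \cite{BMWW1,BMWW2}.
They conjectured that
\begin{equation}\label{conj}
p(K_n)=2^{\lceil\log_2n\rceil}-1 \qquad\text{and}\qquad p(K_{n,n})=2^{\lceil\log_2n\rceil}.
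\end{equation}

Most of the progress has concerned \emph{strong} parity colourings, in which every even \emph{walk} is
required to be closed. Walks can be concatenated freely, so this condition is accessible to linear algebra.
The least number of colours in a strong parity colouring of $K_n$ was shown in \cite{BMWW2} to be
$2^{\lceil\log_2n\rceil}-1$. Bradshaw, Norin and West \cite{BNW} characterised the strong parity colourings
of an arbitrary graph, and deduced that the answer for $K_{r,s}$ is the Hopf--Stiefel number $r\circ s$.
They also showed that the strong and the ordinary parameter can differ by an arbitrarily large factor, even
for bipartite graphs.

Much less is known about $p$ itself. The first formula in (\ref{conj}) was verified for $n\le16$ in
\cite{BMWW1}. A parity colouring is proper, which gives both formulae when $n$ is a power of two, but only
about half of the conjectured value when $n=2^k+1$. We know of no earlier general lower bound that is
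asymptotically better than this.

In this article, we prove (\ref{conj}) for all sufficiently large $n$, and determine $p(K_{r,s})$ exactly for
a set of pairs $(r,s)$ of density one. The proof uses a compactness argument and gives no explicit threshold,
so finitely many cases of (\ref{conj}) are left undecided.

The Hopf--Stiefel number is, up to a shift, given by the operation $\#$ by which Darp\"o and Gill \cite{DG} express the Loewy length of a
tensor product of uniserial modules of a dihedral $2$-group. They count lattice paths modulo two, and show
that only the terms on the back diagonal matter. The same count bounds the number of colours in a colouring
that comes from a group. This bound is due to Yuzvinsky \cite{Yuz}, and the proof that we give is that of
Eliahou and Kervaire \cite{EK}. The closed formula for $l\#m$ shows, moreover, that this number is usually
unchanged when $l$ and $m$ are decreased by a small proportion. An approximate structure theorem for parity
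colourings therefore yields exact values of $p$. We prove such a theorem by counting the orders in which a
given set of colours can be traversed. To pass from there to a finite group, we adapt Ruzsa's covering
argument \cite{Ruzsa} and the familiar device of counting representations by popular sums
(see \cite[Chapter~2]{TV}).

The following notation and terminology is used. For $l,m\in\N=\{0,1,\ldots\}$, we write $l\perp m$ if the
binary expansions of $l$ and $m$ have no non-zero digit in common. By Lucas' theorem, this happens precisely
when $\binom{l+m}{l}$ is odd. All groups are elementary abelian $2$-groups, written additively.
The colour of an edge $uv$ is $c(uv)$. The two sides of a complete bipartite graph with vertex set $V$ are
denoted by $V_0$ and $V_1$; for a complete graph we set $V_0=V_1=V$.

Two results on sumsets are needed in the last section. The first is Kneser's theorem
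\cite[Theorem~5.5]{TV}: if $X$ and $Y$ are finite non-empty subsets of an abelian group, and $L$ is the
stabiliser of $X+Y$, then $|X+Y|\ge|X+L|+|Y+L|-|L|$. In our groups, it implies that $X+X$ is a subgroup
whenever $|X+X|<\frac32|X|$. The second is the following.

\begin{thm}[Even-Zohar \cite{EZ}]\label{ez}
Let $X,Y$ be non-empty subsets of $H=\F_2^d$, such that $X$ spans $H$ affinely and $|X|\le\frac34|H|$.
Let $t$ be the largest integer with $|X|/|H|\le(t+1)/2^t$. If $0\le k<t$ and $-1\le w\le1$ are such that
$$2^t\frac{|Y|}{|H|}=\sum_{i=0}^{k}\binom ti+w\binom{t-1}{k},\qquad\text{then}\qquad
2^t\frac{|X+Y|}{|H|}\ge\sum_{i=0}^{k+1}\binom ti+w\binom{t-1}{k+1}.$$
\end{thm}

We use only this consequence, for $X$ and $Y$ as in the theorem:
\begin{equation}\label{ezcor}
|Y|\le|X|\le\tfrac5{16}|H| \quad\Longrightarrow\quad |X+Y|\ge\tfrac{11}5|Y|.
\end{equation}
Indeed, here $t\ge4$ and $b=2^t|Y|/|H|\le t+1$. For $b\le2$, the lower bound is at least $tb$.
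For $2\le b\le t+1$ it is linear in $b$, and at least $\frac{11}5b$ at both endpoints.

The article is organised as follows. In Section~\ref{results} we state the main result,
Theorem~\ref{mainthm}, and reduce it to two statements about the structure of parity colourings,
Propositions~\ref{stability} and \ref{critical}. The setting for their proofs is described in
Section~\ref{setup}. Section~\ref{rerouting} contains the key step, Proposition~\ref{reroute}, according to
which almost every short path can be rerouted without changing the parities of its colours.
Proposition~\ref{stability} is then proved in Section~\ref{noncritical}, and Proposition~\ref{critical} in
Section~\ref{criticalcase}.

\section{Results}\label{results}

Given $l,m\in\N$, let $t$ be the least natural number such that
$\lfloor l/2^t\rfloor\perp\lfloor m/2^t\rfloor$. Write $l=\lambda+l_0$ and $m=\kappa+m_0$, where $2^t$ divides
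$\lambda$ and $\kappa$, and $0\le l_0,m_0<2^t$. Following \cite{DG}, set
$$l\#m=\lambda+\kappa+2^t-1.$$
The results of \cite[Sections~4 and 5]{DG} give
\begin{equation}\label{backdiag}
l\#m=\max\{l'+m'\mid l'\le l,\ m'\le m,\ l'\perp m'\}.
\end{equation}
Equivalently, $l\#m$ is the largest $d$ such that $(x+y)^d\ne0$ in $\F_2[x,y]/(x^{l+1},y^{m+1})$.
The Hopf--Stiefel number is $r\circ s=1+(r-1)\#(s-1)$.

\begin{lma}\label{slack}
If $a,b\in\N$ and $a+b\le l+m-l\#m$, then $(l-a)\#(m-b)=l\#m$.
\end{lma}

\begin{proof}
The assumption says that $(l_0-a)+(m_0-b)\ge2^t-1$. Both summands are at most $2^t-1$, hence both are
non-negative. Choose natural numbers $l_1\le l_0-a$ and $m_1\le m_0-b$ with sum $2^t-1$.
Then $(\lambda+l_1)\perp(\kappa+m_1)$, and the result follows from (\ref{backdiag}).
\end{proof}

Given a map $\theta$ from the vertices of a graph to a group, we call $\theta(u)+\theta(v)$ the \emph{sum} of
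the edge $uv$. An edge-colouring is \emph{additive} if there is an injective map $\theta$ for which edges of
the same colour have the same sum. In an additive colouring, the sums along an even walk add up to zero, so
the walk is closed. In particular, additive colourings are parity colourings.

\begin{prop}\label{additive}
The least number of colours in an additive colouring is $r\circ s$ for $K_{r,s}$, and
$n\circ n-1=2^{\lceil\log_2n\rceil}-1$ for $K_n$.
\end{prop}

\begin{proof}
View $X=\theta(V_0)$ and $Y=\theta(V_1)$, of sizes $r$ and $s$, as subsets of a field of characteristic two.
The polynomial $\prod_{z\in X+Y}(x+y-z)$ vanishes on $X\times Y$. It therefore leaves no remainder on division
by $\prod_{a\in X}(x-a)$ and $\prod_{b\in Y}(y-b)$. Taking the terms of highest degree, we get
$(x+y)^{|X+Y|}\in(x^r,y^s)$, so $|X+Y|\ge r\circ s$. Every element of $X+Y$ is the sum of an edge, except for
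$0$ in the case of $K_n$. This gives the lower bounds.

Conversely, number the vertices of each side from $0$, and colour $ij$ by the digitwise sum of $i$ and $j$
modulo two. This colouring is additive (in the bipartite case, let one more coordinate of $\theta$ record the
side). The colour of $ij$ is $i'+j'$, where $i'\perp j'$ are obtained by deleting the common digits of $i$
and $j$. By (\ref{backdiag}), it is less than $r\circ s$. In $K_n$, the colour $0$ does not occur.
\end{proof}

The next two propositions are proved in Sections~\ref{setup}--\ref{criticalcase}.

\begin{prop}\label{stability}
Let $K\ge1$ and $\eta>0$, and let $n$ be sufficiently large. Suppose that $\Gamma$ is a complete or complete
bipartite graph of minimum degree $n$. Then every parity colouring of $\Gamma$ with at most $Kn$ colours
becomes additive after the deletion of at most $\eta n$ vertices.
\end{prop}

This is not enough for (\ref{conj}), since $n\circ n$ is halved when $n$ drops from $2^k+1$ to $2^k$.
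In this critical case, we show that no vertex has to be deleted.

\begin{prop}\label{critical}
Let $q$ be a sufficiently large power of two. Then every parity colouring of $K_{q+1}$ or $K_{q+1,q+1}$ with
fewer than $2q$ colours is additive.
\end{prop}

We can now state and prove the main theorem.

\begin{thm}\label{mainthm}
\hfill
\begin{enumerate}
\item For all sufficiently large $n$, \ $p(K_n)=2^{\lceil\log_2n\rceil}-1$.
\item For all sufficiently large $n$, \ $p(K_{n,n})=2^{\lceil\log_2n\rceil}$.
\item Let $\e>0$. If $r\circ s\le(1-\e)(r+s)$, and $r+s$ is sufficiently large in terms of $\e$, then
$p(K_{r,s})=r\circ s$.
\end{enumerate}
\end{thm}

\begin{proof}
The upper bounds follow from Proposition~\ref{additive}.
For 1 and 2, let $q$ be the power of two with $q<n\le2q$. A parity colouring with fewer colours than claimed
restricts to a parity colouring of $K_{q+1}$ or $K_{q+1,q+1}$, respectively. This restriction is additive by
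Proposition~\ref{critical}, which contradicts Proposition~\ref{additive}.

For 3, set $n=\min\{r,s\}$. Since $r\circ s\ge\max\{r,s\}$, we have $n\ge\e(r+s)$.
Apply Proposition~\ref{stability}, with $K=1/\e$ and $\eta=\e$, to an optimal parity colouring. We obtain an
additive colouring of $K_{r-a,s-b}$, where
$$a+b\le\tfrac{\e}{2}(r+s)\le r+s-r\circ s-1.$$
By Proposition~\ref{additive} and Lemma~\ref{slack}, it has at least $(r-a)\circ(s-b)=r\circ s$ colours.
\end{proof}

\begin{cor}
The identity $p(K_{r,s})=r\circ s$ holds for all but $o(R^2)$ of the pairs $(r,s)$ with $1\le r,s\le R$.
\end{cor}

\begin{proof}
It suffices to consider $R=2^d$. Fix $j$. If $r-1$ and $s-1$ have two common non-zero digits in the positions
$d-j,\ldots,d-1$, then $r+s-r\circ s\ge2^{d-j+1}\ge2^{-j}(r+s)$. For large $d$,
Theorem~\ref{mainthm}:3 applies to all such pairs. The proportion of the remaining pairs is at most
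$(j+1)(3/4)^{j-1}$, which tends to zero as $j$ grows.
\end{proof}

\begin{ex}
Let $r=3\cdot2^j$ and $s=10\cdot2^j$. For $l=r-1$ and $m=s-1$ we have $t=j$, $\lambda=2\cdot2^j$ and
$\kappa=9\cdot2^j$. Hence $p(K_{r,s})=12\cdot2^j$ for all large $j$, whereas a proper edge-colouring needs
only $10\cdot2^j$ colours.
\end{ex}

\section{Basic setup}\label{setup}

Both propositions will be proved by passing to the limit of a sequence of counterexamples.
Fix $K\ge1$. Let $(\Gamma_i)$ be a sequence of graphs, all complete or all complete bipartite, with minimum
degrees $n_i\to\infty$. Suppose that each $\Gamma_i$ has a parity colouring with at most $Kn_i$ colours.
Form the ultraproduct with respect to a non-principal ultrafilter. This is a graph $\Gamma$, with vertex set
$V$, set of colours $C$ and colouring $c$. We write $n$ for the class of the sequence $(n_i)$.

Sets, maps and groups that are ultraproducts of finite ones are called \emph{internal}. By \L o\'s' theorem,
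statements about finite sets apply to internal sets, with $|X|$ denoting the class of the sequence $(|X_i|)$.
For an internal set $X\subset(V\sqcup C)^m$, let $\mu(X)$ be the limit of $|X_i|/n_i^m$ along the ultrafilter.
This extends to a complete, countably additive measure, the Loeb measure. Every measurable set can be
approximated in measure by internal subsets and by internal supersets, and Fubini's theorem holds; see
\cite{ES}. Since the colouring is proper, we have
$$1\le\mu(V_0),\,\mu(V_1)\le\mu(C)\le K.$$

The words \emph{finite} and \emph{infinite} keep their ordinary meaning, and all walks have finite length.
Let $F$ be the $\F_2$-vector space with basis $C$. The \emph{parity vector} $\pi(W)\in F$ of a walk $W$ is the
sum of the colours of its edges. No path of positive length in $\Gamma$ has parity vector zero.

A \emph{route} from $u$ to $v$ is a walk of length at least two whose inner vertices are distinct, and
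different from $u$ and $v$. We allow $u=v$. Define
$$P(u,v)=\left\{x\in F \;\middle|\;
\begin{array}{l}\text{for every null set $Z\subset V$, some route from $u$ to $v$}\\
\text{with parity vector $x$ has no inner vertex in $Z$}\end{array}\right\}.$$
Clearly $P(u,v)=P(v,u)$, and
\begin{equation}\label{zero}
0\in P(u,v)\iff u=v.
\end{equation}

Given $u$, $v$, $x$ and $\ell\in\N$, consider the routes from $u$ to $v$ with parity vector $x$ and length at
most $2\ell$. Choose a maximal internal family of such routes with pairwise disjoint interiors, and let
$Z_\ell(u,v,x)$ be the set of their inner vertices. For $x$ a sum of a fixed number of colours, the choice can
be made to depend internally on $u$, $v$ and these colours. By maximality, every route under consideration
has an inner vertex in $Z_\ell(u,v,x)$. On the other hand, a null set meets the interiors of only a null set
of members of the family. As a countable union of null sets is null, it follows that
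\begin{equation}\label{packing}
x\in P(u,v)\iff\mu(Z_\ell(u,v,x))>0\ \text{ for some }\ell\in\N.
\end{equation}

\section{Rerouting}\label{rerouting}

A walk fails to be a path when it needs the same vertex twice. The following proposition says that a typical
edge or vertex can always be bypassed.

\begin{prop}\label{reroute}
Let $m\in\{1,2\}$. Then $\pi(W)\in P(v_0,v_m)$ for almost every walk $W=v_0\cdots v_m$.
\end{prop}

For such a walk, write $Z_\ell(W)=Z_\ell(v_0,v_m,\pi(W))$. By (\ref{packing}), the exceptional walks form a
measurable set. Suppose that the proposition is false. Then there is an internal set $B$ of walks of
length $m$, all starting in the same side, such that $\mu(B)>0$ and $Z_\ell(W)$ is null for all $W\in B$ and
all $\ell$. Fix a large number $\ell\in\N$.

A sequence of colours \emph{applies} at a vertex $v$ if it is the sequence of colours of a walk starting at
$v$. This walk is unique, and we say that the sequence \emph{leads} to its last vertex.
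Consider a tuple $(v,a_1,\ldots,a_j)\in V\times C^j$, where $m\le j\le\ell$. By a \emph{word} we mean a
possibly empty sequence $a_{i_1}\cdots a_{i_k}$, with distinct indices, that applies at $v$.
The tuple is called \emph{generic} if the colours $a_i$ are distinct and the following conditions hold.
\begin{enumerate}
\item[(G1)] Words with different sets of letters lead to different vertices.
\item[(G2)] If $a_1\cdots a_m$ is a word, describing a walk $W\in B$, then no word containing a letter $a_i$
with $i>m$ leads into $Z_\ell(W)$.
\end{enumerate}
This is an internal condition.

\begin{lma}\label{generic}
Almost every tuple is generic.
\end{lma}

\begin{proof}
Any one colour of a walk is determined by the two ends and the remaining colours: follow the walk forwards
from the start and backwards from the end. If (G1) fails for two given sequences of indices, then some letter
occurs in only one of the two words. It is thus determined by $v$ and the other letters.
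If (G2) fails for a given sequence of indices then, once $v$ and the letters other than $a_i$ are fixed, there
are at most $|Z_\ell(W)|$ possibilities for $a_i$. In each case the tuples concerned form a null set, and
there are only finitely many sequences of indices.
\end{proof}

\begin{lma}\label{firstletter}
Let $(v,a_1,\ldots,a_j)$ be generic. Suppose that $a_1\cdots a_j$ applies at $v$, and that its first $m$ steps
form a walk $W\in B$. If a rearrangement $b_1\cdots b_j$ of $a_1\cdots a_j$ applies at $v$, then
$b_1\in\{a_1,\ldots,a_m\}$.
\end{lma}

\begin{proof}
Assume the contrary. Let $i\ge1$ be minimal such that $\{b_1,\ldots,b_i\}=\{a_1,\ldots,a_i\}$; then $i>m$.
By (G1), the walks from $v$ described by $a_1\cdots a_i$ and $b_1\cdots b_i$ are paths, and they have nothing
in common except $v$ and possibly their last vertices. If the last vertices were different, the two paths
would together form an even path. So they coincide.

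Now follow $b_1\cdots b_i$ from $v$, and return along $a_i,a_{i-1},\ldots,a_{m+1}$. This is a route between
the ends of $W$, of length at most $2\ell$, with parity vector $a_1+\cdots+a_m=\pi(W)$.
By (G2), it has no inner vertex in $Z_\ell(W)$. This contradicts the maximality in the definition of
$Z_\ell(W)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reroute}]
Consider the walks $v_0\cdots v_\ell$, with colours $a_1,\ldots,a_\ell$, that start in the same side as those
of $B$. They form a set of measure at least $1$. Call a position $i\le\ell-m$ \emph{bad} if
$v_i\cdots v_{i+m}\in B$. For a random walk, each even position is bad with a fixed positive probability.
Hence there is a number $\beta>0$, independent of $\ell$, such that the expected number of bad positions is at
least $2\beta\ell$. Consequently, the walks with at least $\beta\ell$ bad positions have measure at least
$\beta$. By Lemma~\ref{generic}, the same is true of the internal set $T$ of those among them for which all
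the tuples $(v_i,a_{i+1},\ldots,a_\ell)$, $i\le\ell-m$, are generic.

We count the members of $T$ with a given first vertex, a given set of $\ell$ colours, and a given set $I$ of
bad positions. Choose the colours in order. When $a_1,\ldots,a_i$ have been chosen, there are at most $\ell-i$
possibilities for $a_{i+1}$. If $i\in I$, there are at most $m\le2$, as we see by applying
Lemma~\ref{firstletter} to any one completion. The number of such walks is thus at most
$2^\ell\,\ell!/|I|!$. There are at most $|C|^\ell/\ell!$ sets of colours, and at most $2^\ell$ sets $I$.
Therefore
$$\beta\le\mu(T)\le\frac{2K\,(4K)^\ell}{\lceil\beta\ell\rceil!},$$
which is false for large $\ell$.
\end{proof}

Call a vertex $v$ \emph{flexible} if
\begin{enumerate}
\item[(F1)] $c(vw)\in P(v,w)$ for almost every neighbour $w$ of $v$, and
\item[(F2)] $c(wv)+c(vw')\in P(w,w')$ for almost every pair $(w,w')$ of neighbours of $v$.
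\end{enumerate}
An edge $uv$ is \emph{good} if its ends are flexible and $c(uv)\in P(u,v)$.
By Proposition~\ref{reroute} and Fubini's theorem, almost every vertex is flexible and almost every edge is
good. Moreover, almost every edge at a given flexible vertex is good.

\begin{lma}\label{compose}
If $v$ is flexible, then $P(u,v)+P(v,u')\subset P(u,u')$ for all $u,u'\in V$.
\end{lma}

\begin{proof}
Let $x\in P(u,v)$ and $x'\in P(v,u')$, and let $Z$ be a null set containing $u$, $v$ and $u'$.
By (\ref{packing}), there is an internal family of routes from $u$ to $v$, with parity vector $x$ and disjoint
interiors, whose last inner vertices $w$ form a set of positive measure. Similarly, there is such a family
from $v$ to $u'$, with parity vector $x'$, indexed by the first inner vertices $w'$.

For almost every pair $(w,w')$, the interiors of the two routes are disjoint from each other and from $Z$, and
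the relation in (F2) holds. Fix such a pair, and concatenate the two routes. Replace $wvw'$ by a route with
the same parity vector, whose interior avoids $Z$ and the finitely many vertices already used. The result is a
route from $u$ to $u'$, with parity vector $x+x'$ and no inner vertex in $Z$.
\end{proof}

Fix a flexible vertex $o$. By Lemma~\ref{compose} and (\ref{zero}), $N=P(o,o)$ is a subgroup of $F$.
Any two flexible vertices $u,v$ are joined by a walk of good edges, so $P(u,v)\ne\emptyset$.
For $x\in P(o,u)$ and $y\in P(o,v)$, Lemma~\ref{compose} gives both $x+N+y\subset P(u,v)$ and
$x+P(u,v)+y\subset N$. Thus $P(u,v)=x+y+N$. In particular, $N$ does not depend on $o$.
Setting $\theta(v)=P(o,v)\in F/N$, we obtain
\begin{equation}\label{coset}
P(u,v)=\theta(u)+\theta(v)
\end{equation}
for all flexible $u$ and $v$. By (\ref{zero}), the map $\theta$ is injective. The sum of a good edge is the
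class of its colour in $F/N$.

\begin{lma}\label{splice}
Let $Q_0,\ldots,Q_j$, where $j\ge1$, be pairwise disjoint paths, possibly of length zero. Let $Q_i$ run from
$u_i$ to $v_i$, and suppose that $v_{i-1}$ and $u_i$ are flexible for $1\le i\le j$. Then
$$\sum_{i=1}^j\bigl(\theta(v_{i-1})+\theta(u_i)\bigr)\ne\sum_{i=0}^j\pi(Q_i)\qquad\text{in }F/N.$$
\end{lma}

\begin{proof}
If equality holds then, by (\ref{coset}), there are $x_i\in P(v_{i-1},u_i)$ such that
$\sum_ix_i=\sum_i\pi(Q_i)$ in $F$. For each $i$ in turn, join $v_{i-1}$ to $u_i$ by a route with parity vector
$x_i$, whose interior avoids all the given paths and all the earlier routes. This produces an even path.
\end{proof}

\section{Solution to the non-critical case}\label{noncritical}

The group $F/N$ is not internal, so it says nothing yet about the finite graphs $\Gamma_i$. In this section we
replace it by an internal group.

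\begin{prop}\label{model}
Let $0<\eta\le1/100$. There exist internal sets $A\subset V$ and $S\subset C$, an internal group $G$ and an
internal injection $\theta:A\to G$, with the following properties.
\begin{enumerate}
\item\label{large} $\mu(V\minus A)\le\eta/2$. At each vertex of $A$, all edges outside a set of measure at
most $\eta$ end in $A$ and have their colour in $S$.
\item\label{sums} Edges within $A$ of the same colour have the same sum. Every $a\in S$ occurs within $A$; the
corresponding sum is denoted by $\psi(a)$.
\item\label{nopath} Let $Q_0,\ldots,Q_j$, where $j\ge1$, be pairwise disjoint paths, $Q_i$ running from $u_i$
to $v_i$, with $v_{i-1},u_i\in A$ for $1\le i\le j$. If $\sum_i\pi(Q_i)=a_1+\cdots+a_k$ with
$a_1,\ldots,a_k\in S$ and $k\ge0$, then
$$\sum_{i=1}^j\bigl(\theta(v_{i-1})+\theta(u_i)\bigr)\ne\psi(a_1)+\cdots+\psi(a_k).$$
\end{enumerate}
\end{prop}

We begin with the choice of $A$. Take an internal set of good edges whose complement has very small measure.
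Discard all colours that occur on fewer than $\e n$ of these edges, where $\e>0$ is real; this removes at most
$K\e n^2$ edges. For small $\e$, we obtain an internal set $E$ of good edges such that the ordered pairs of
adjacent vertices outside $E$ have measure at most $\eta^2/4$. Let $S_0$ be the set of colours of $E$. Each of
them occurs on at least $\e n$ edges of $E$.

Let $A'$ be the set of vertices lying on at most $\eta n/2$ edges outside $E$. It is an internal set of
flexible vertices, and $\mu(V\minus A')\le\eta/2$. Any two vertices of $A'$ in the same side are joined by a
walk of length two in $E$, and any two vertices of $A'$ by a walk of length at most three in $E$.
We may assume that $o\in A'\cap V_0$. Then $\theta(A')$ lies in the subgroup $G'$ of $F/N$ generated by the
image $\bar S_0$ of $S_0$. Call a non-zero element of $G'$ \emph{popular} if it equals $\theta(v)+\theta(v')$
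for infinitely many pairs $v,v'\in A'$. These pairs are disjoint, since $\theta$ is injective.

\begin{lma}\label{internal}
\hfill
\begin{enumerate}
\item The group $G'$ can be identified with an internal group, in such a way that $\theta:A'\to G'$ is
internal.
\item Every infinite subset of $G'$ contains two elements whose sum is popular.
\end{enumerate}
\end{lma}

\begin{proof}
For a tuple $y$ of colours, let $\sigma(y)$ denote its sum in $F/N$. Given
$g=(a_1,\ldots,a_m)\in S_0^m$, consider the walks
$$o\,x_1\,x_1'\,x_2\,x_2'\cdots x_m\,x_m'\,v$$
in which $x_ix_i'$ is an edge of $E$ of colour $a_i$, and $v\in A'\cap V_1$. Such a walk is determined by the
tuple $y\in C^{m+1}$ of colours of its other $m+1$ edges. Let $Y_g$ be the set of these tuples, and
$v_g(y)$ the last vertex. Both depend internally on $g$, and $\mu(Y_g)\ge\gamma$, where $\gamma=\e^m/2$.
The preimage under $v_g$ of a null set is null. For almost every $y\in Y_g$ all edges of the walk are good,
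so that $\sigma(y)=\sigma(g)+\theta(v_g(y))$. Hence, for $g,h\in S_0^m$,
\begin{equation}\label{overlap}
\sigma(g)+\sigma(h)=\theta(v_g(y))+\theta(v_h(y))\qquad\text{for almost every }y\in Y_g\cap Y_h.
\end{equation}
Fix an integer $M>2K^{m+1}/\gamma$, and say that $g$ and $h$ \emph{overlap} if
$\mu(Y_g\cap Y_h)\ge\gamma/M$. Among any $M$ elements of $S_0^m$, two overlap. Otherwise the union of the
corresponding sets would have measure at least $M\gamma/2>\mu(C^{m+1})$.

First take $m=3$, and choose a maximal family of pairwise non-overlapping triples. It is finite, and so is the
subgroup $L$ generated by its image under $\sigma$. Every triple overlaps a member of the family, so
(\ref{overlap}) gives $\bar S_0+\bar S_0+\bar S_0\subset L+\bar S_0+\bar S_0$. By induction,
$G'=L+\bar S_0+\bar S_0$. Thus there is an $m_0\in\N$ such that every element of $G'$ is a sum of at most
$m_0$ elements of $\bar S_0$.

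Next we show that, for each $m$, the set $R_m=\{g\in S_0^m\mid\sigma(g)=0\}$ is internal. Choose a maximal,
hence finite, family of pairwise non-overlapping elements of $R_m$. We claim that $g\in R_m$ if, and only if,
the maps $v_g$ and $v_h$ agree on at least $\gamma n^{m+1}/(2M)$ tuples for some $h$ in this family.
If they do, then $\sigma(g)=\sigma(h)=0$ by (\ref{overlap}). Conversely, any $g\in R_m$ overlaps some $h$ in
the family, and then $v_g=v_h$ almost everywhere on $Y_g\cap Y_h$, by (\ref{overlap}) and the injectivity of
$\theta$. This proves the claim, and the condition in it is internal.

It follows that $G'$ is the quotient of the internal set $\bigcup_{m\le m_0}S_0^m$ by an internal equivalence
relation, and that its addition is internal. The element $\theta(v)$, for $v\in A'$, is represented by the
colours of any walk of length at most three in $E$ from $o$ to $v$. This proves 1.

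For 2, note that infinitely many elements of the given subset are represented by tuples of the same length
$m\le m_0$. Two of these tuples, $g$ and $h$, overlap. The map $v_g$ takes infinitely many values on any set
of positive measure, so $\sigma(g)+\sigma(h)$ is popular by (\ref{overlap}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{model}]
By a \emph{conflict} we mean a pair of edges within $A'$ having the same colour but different sums. The two
edges are disjoint, and their parity vectors cancel. The \emph{error} of the conflict is the sum of the values
of $\theta$ at its four vertices. Let $D\subset G'$ be the subgroup generated by those elements that are the
error of infinitely many pairwise disjoint conflicts.

Every $d\in D$ is the total error of finitely many disjoint conflicts, which can be chosen to avoid any given
finite set of vertices. Inserting their edges as additional paths between $Q_0$ and $Q_1$ adds $d$ to the
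left-hand side in Lemma~\ref{splice}, and leaves the right-hand side unchanged. Therefore
\begin{equation}\label{modD}
\text{Lemma~\ref{splice} remains true modulo $D$.}
\end{equation}
Applying this to two paths of length zero, we see that $\theta$ remains injective modulo $D$. So $D$ contains
no popular element, and is finite by Lemma~\ref{internal}:2. Hence $G=G'/D$ is an internal group.

Suppose that there are infinitely many pairwise disjoint conflicts with errors outside $D$. Each error occurs
only finitely often among them, so by Lemma~\ref{internal}:2, two of the errors have a popular sum. Write this
sum as $\theta(z)+\theta(z')$, with $z$ and $z'$ outside the two conflicts. The vertex $z$, the four edges and
the vertex $z'$ now contradict Lemma~\ref{splice}.

Thus a maximal family of disjoint conflicts with errors outside $D$ is finite. Let $A$ be obtained by deleting
its vertices from $A'$, let $S$ be the set of colours of the edges of $E$ within $A$, and regard $\theta$ as a
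map $A\to G$. Properties~\ref{large} and \ref{sums} hold by construction. For $a\in S$, the element $\psi(a)$
is the sum of a good edge of colour $a$, and so it is the class of $a$ in $G$. Property~\ref{nopath} therefore
follows from (\ref{modD}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stability}]
We may assume that $\eta\le1/100$. If the statement fails for some $K$ and $\eta$, take for $(\Gamma_i)$ a
sequence of counterexamples. By Proposition~\ref{model} and \L o\'s' theorem, some $\Gamma_i$ has a set of all
but at most $\eta n_i$ vertices on which the colouring is additive. This is a contradiction.
\end{proof}

\section{The critical case}\label{criticalcase}

It remains to prove Proposition~\ref{critical}. Suppose that it is false, and take for $(\Gamma_i)$ a sequence
of counterexamples. Then $|V_0|=|V_1|=q+1$ and $|C|<2q$, where $q$ is the class of a sequence of powers of
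two, and $n\in\{q,q+1\}$. Let $A$, $S$, $G$, $\theta$ and $\psi$ be given by Proposition~\ref{model} with
$\eta=1/100$. We shall extend $\theta$ to all of $V$.

For $i\in\{0,1\}$, set $X_i=\theta(A\cap V_i)$, and let $H_i$ be the internal subgroup generated by $X_i+X_i$.
Put $H=H_0+H_1$, and choose $g_i\in X_i$, with $g_0=g_1$ if $\Gamma$ is complete. Then
$$X_i\subset g_i+H,\qquad \psi(S)\subset g_0+g_1+H,\qquad |X_i|\ge0.99q,\qquad |X_0+X_1|\le2q.$$
As before, a non-zero element of $G$ is called popular if it equals $\theta(z)+\theta(z')$ for infinitely many
pairs $z,z'\in A$.

\begin{lma}\label{order}
The order of $H$ is $q$ or $2q$.
\end{lma}

\begin{proof}
Clearly $|H_0|\ge q$. Suppose that $|H_0|\ge4q$. Take a subset of $X_1$ of size $\lceil0.99q\rceil$, and split
it into its intersections with the cosets of $H_0$. Applying (\ref{ezcor}) to translates of $X_0$ and of each
part, we get $|X_0+X_1|\ge\frac{11}5\cdot0.99q>2q$. Hence $|H_0|\le2q$.

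Each coset of $H_0$ that meets $X_1$ contributes at least $0.99q$ elements to $X_0+X_1$, so there are at most
two such cosets. If there is only one, then $H=H_0$. If there are two, then the larger part $Y$ of $X_1$
satisfies $|Y|\ge0.49q$ and $|X_0+Y|\le1.01q$. By Kneser's theorem, the stabiliser $L$ of $X_0+Y$ has order at
least $0.47q$, hence at least $q/2$. As $|X_0+L|\le1.01q$, the set $X_0+L$ consists of one or two cosets of
$L$, and is a coset of a subgroup of order $q$. Thus $|H_0|=q$ and $|H|=2q$.
\end{proof}

Let $v\in V_i$. An edge $vu$ with $u\in A$ and $c(vu)\in S$ is said to \emph{place} $v$ at the element
$\theta(u)+\psi(c(vu))$ of $g_i+H$. We call $v$ \emph{anchored} if at least $20$ edges place it at the same
element, and \emph{loose} otherwise. Every $v\in A$ is anchored, since all these edges place it at
$\theta(v)$. Extend $\theta$ internally to the anchored vertices, by choosing for each of them an element at
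which it is placed by at least $20$ edges.

\begin{lma}\label{anchored}
\hfill
\begin{enumerate}
\item The map $\theta$ is injective on the set of anchored vertices.
\item A loose vertex is joined to $A$ by at most $38$ edges with colours in $S$.
\end{enumerate}
\end{lma}

\begin{proof}
Suppose that $v\ne v'$ are anchored and $\theta(v)=\theta(v')$. Choose disjoint edges $vu$ and $v'u'$ placing
them at this element. The paths $Q_0=vu$ and $Q_1=u'v'$ contradict Proposition~\ref{model}:\ref{nopath}.

For 2, it suffices to show that no vertex $v$ is placed at three different elements. The translates of $X_0$
by three such elements would lie in one coset of $H$. Since $|H|\le2q$, two of them would have infinitely many
points in common. So two edges $vu$ and $vu'$ would place $v$ at elements with a popular sum
$\theta(z)+\theta(z')$, where we may take $z,z'\notin\{u,v,u'\}$. The paths $z$, $uvu'$ and $z'$ then
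contradict Proposition~\ref{model}:\ref{nopath}.
\end{proof}

The loose vertices will be put in a new coset. Let $\omega$ be the non-zero element of the second summand of
$G\oplus\F_2$.

\begin{lma}\label{loose}
Suppose that there is a loose vertex. Then $|H|=q$, and $\theta$ extends to an internal injection
$V\to G\oplus\F_2$ with the following properties.
\begin{enumerate}
\item If $v\in V_i$ is loose, then $\theta(v)\in g_i+\omega+H$.
\item If $v\ne v'$ are loose, then there are infinitely many colours occurring on edges $vu$ and $v'u'$ such
that $u,u'\in A$ and $\theta(u)+\theta(u')=\theta(v)+\theta(v')$.
\end{enumerate}
\end{lma}

\begin{proof}
By Lemma~\ref{anchored}:2, the edges from a loose vertex to $A$ carry at least $0.98q$ colours outside $S$.
Together with Proposition~\ref{model}:\ref{large}, this shows that both $|S|$ and $|C\minus S|$ lie between
$0.98q$ and $1.02q$.

For each $x\in X_0$, at least $0.98q$ elements of $x+X_1$ belong to $\psi(S)$. Hence any two such translates
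share at least $0.94q$ elements. In other words, each element of $X_0+X_0$ has at least $0.94q$
representations as a sum of an ordered pair from $X_1$. It follows that $X_0+X_0\subset X_1+X_1$, and that
$|X_0+X_0|\le(q+1)^2/(0.94q)<1.1q$. By symmetry, $X_0+X_0=X_1+X_1$, and by Kneser's theorem this set is a
subgroup. It therefore equals $H$, and $|H|=q$. Moreover, every non-zero element of $H$ is popular.

Fix a loose vertex $v^*\in V_k$, and set $\theta(v^*)=g_k+\omega$. Any three loose vertices have at least
$0.9q$ colours in common on their edges to $A$. Let $v\in V_i$ be a loose vertex other than $v^*$, and
consider the pairs $(u^*,u)\in A^2$ such that $c(v^*u^*)=c(vu)$. We claim that $\theta(u^*)+\theta(u)$ is the
same for all of them. All these sums lie in $g_k+g_i+H$. If two disjoint pairs $(u_1^*,u_1)$ and $(u_2^*,u_2)$
gave different sums, the difference would be a popular element $\theta(z)+\theta(z')$. For suitable $z$ and
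$z'$, the paths
$$z,\qquad u_1^*v^*u_2^*,\qquad u_1vu_2,\qquad z'$$
would then contradict Proposition~\ref{model}:\ref{nopath}. As any two pairs are both disjoint from some third
one, the claim follows.

Define $\theta(v)=\theta(v^*)+\theta(u^*)+\theta(u)$. This is an internal definition, and 1 holds.
Any colour common to the edges from $v^*$, $v$ and $v'$ to $A$ satisfies 2. In 2 we have $u\ne u'$, since the
colouring is proper, and hence $\theta(v)\ne\theta(v')$. Together with 1 and Lemma~\ref{anchored}:1, this
proves injectivity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{critical}]
Set $\hat H=H+\{0,\omega\}$ if there is a loose vertex, and $\hat H=H$ otherwise. In either case $\theta$ is
an internal injection on $V$, with $\theta(V_i)\subset g_i+\hat H$ and $|\hat H|\le2q$. Since $|V_0|=q+1$, the
set $\theta(V_0)$ meets each of its translates by $\hat H$. Thus every non-zero element of $\hat H$ has the
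form $\theta(z)+\theta(z')$ with $z,z'\in V_0$.

Suppose that two edges $xy$ and $x'y'$ have the same colour but different sums. They are disjoint, and there
are distinct vertices $z,z'\in V_0$ such that
\begin{equation}\label{six}
\theta(x)+\theta(y)+\theta(x')+\theta(y')+\theta(z)+\theta(z')=0.
\end{equation}
As $\theta$ is injective, $\{z,z'\}$ is neither $\{x,y\}$ nor $\{x',y'\}$. So the two edges, together with
those of $z$ and $z'$ that do not lie on them, can be arranged as a sequence of disjoint paths that begins at
$z$ and ends at $z'$.

Let $U$ be the set of vertices that occur exactly once in the list $x,y,x',y',z,z'$. These are precisely the
ends at which consecutive paths of the sequence have to be joined, and each of them is needed once.
By (\ref{six}), $\sum_{v\in U}\theta(v)=0$. In particular, $U$ contains an even number of loose vertices, which
we divide into pairs.

Now prolong the paths by one edge $v\tilde v$, with $\tilde v\in A$, at each $v\in U$. If $v$ is anchored, use
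an edge that places it at $\theta(v)$. For a pair of loose vertices, use two edges of the same colour, as in
Lemma~\ref{loose}:2. At most twelve vertices are involved, so the choices can be made in such a way that we
again obtain disjoint paths.

The total parity vector of these paths is the sum of the colours $c(v\tilde v)\in S$, taken over the anchored
vertices $v\in U$, since the other edges cancel in pairs. On the other hand,
$$\sum_{v\in U}\theta(\tilde v)=\sum_{v\in U}\theta(v)+\sum_{\substack{v\in U\\ v\text{ anchored}}}\psi(c(v\tilde v))
=\sum_{\substack{v\in U\\ v\text{ anchored}}}\psi(c(v\tilde v)).$$
This contradicts Proposition~\ref{model}:\ref{nopath}.

Hence edges of $\Gamma$ of the same colour have the same sum. Since $\theta$ is internal, \L o\'s' theorem
shows that the colouring of some $\Gamma_i$ is additive, contrary to the choice of the sequence. This proves
Proposition~\ref{critical}, and completes the proof of Theorem~\ref{mainthm}.
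\end{proof}

\end{document}
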